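\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal F}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Free boundaries with degenerate densities]{Regularity of free boundaries in optimal transportation with degenerate densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J96, 35R35, 49Q22}
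\keywords{Optimal partial transport, free boundary, degenerate Monge--Amp\`ere equation}

\begin{abstract}
We study optimal partial transport into a bounded convex domain whose density behaves like $d^\beta$, where $d$ is the distance to the boundary. For $\beta>0$ and $C^\alpha$ data, we prove in every dimension that the free boundary in the source is $C^{2,\gamma}$ with $\gamma=\min\{\alpha,\beta/(\beta+2)\}$. No smoothness or strict convexity of the target is needed, and the exponent $\beta/(\beta+2)$ is optimal. For every $\beta\ge0$, the free boundary is $C^{2,\alpha}$ if the target is $C^{1,\alpha}$, and it is smooth if the data are smooth. This extends the theorem of Chen, Liu and Wang for positive densities on uniformly convex $C^2$ domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ and $\Om^*$ be disjoint bounded domains in $\R^n$, $n\ge2$, carrying densities $f$ and $g$, and fix a mass
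\[
0<m\le\min\Big\{\int_\Om f,\ \int_{\Om^*}g\Big\}.
\]
The optimal partial transport problem is to minimise $\int|x-y|^2\,d\pi$ over the non-negative measures $\pi$ on $\R^n\times\R^n$ which have mass $m$ and whose marginals are bounded by $f$ and $g$. Caffarelli and McCann \cite{CM} showed that there is exactly one minimiser. The \emph{active region} $U$ is the part of $\Om$ interior to the support of its first marginal, and $\F=\p U\cap\Om$ is the \emph{free boundary}. Exchanging the two domains gives a second free boundary $\F^*\subset\Om^*$.

For separate, strictly convex domains, the $C^{1,\alpha'}$ regularity of $\F$ was obtained in \cite{CM}. Overlapping domains were treated by Figalli \cite{F} and Indrei \cite{I}. Chen and Liu \cite{CL} proved $C^{2,\alpha}$ regularity for convex $C^{1,1}$ domains which are far apart. Chen, Liu and Wang \cite{CLW} proved it for all separate, uniformly convex $C^2$ domains with $C^\alpha$ densities, and showed that $\F$ is smooth when the data are. It is remarked in \cite[\S3]{CL} that the convexity of $\Om$ is not needed for these statements about $\F$.

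In all these results the densities are bounded away from zero, and second order regularity requires the target to be at least $C^{1,1}$. We allow the densities to vanish at the boundary. Our standing assumptions are that $\Om^*$ is convex and that, for some $\alpha\in(0,1)$ and $\beta\ge0$,
\begin{equation}\label{hyp}
0<f\in L^\infty(\Om)\cap C^\alpha_{loc}(\Om),\qquad g=g_0\,d^\beta,\qquad 0<g_0\in C^\alpha(\ol{\Om^*}),
\end{equation}
where $d=\dist(\cdot,\p\Om^*)$. It turns out that any positive rate of vanishing makes the regularity of $\p\Om^*$ unnecessary.

\begin{theorem}\label{main1}
Let $\Om^*$ be any bounded convex domain, and assume \eqref{hyp} with $\beta>0$. Then $\F$ is locally a $C^{2,\gamma}$ hypersurface, where
\[
\gamma=\min\Big\{\alpha,\ \frac{\beta}{\beta+2}\Big\}.
\]
For every $\beta>0$ the exponent $\beta/(\beta+2)$ is optimal, already for two squares in the plane with $f=g_0=1$.
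\end{theorem}

\begin{theorem}\label{main2}
Let $\Om^*$ be a bounded convex domain with $C^{1,\sigma}$ boundary, $\sigma\in(0,1)$, and assume \eqref{hyp} with $\beta\ge0$. Then $\F$ is locally $C^{2,\gamma}$, where
\begin{equation}\label{gamma}
\gamma=\min\Big\{\alpha,\ \frac{\beta+2\sigma}{\beta+2}\Big\}.
\end{equation}
In particular $\F$ is $C^{2,\alpha}$ if $\sigma=\alpha$. If $f\in C^\infty(\Om)$, $g_0\in C^\infty(\ol{\Om^*})$ and $\p\Om^*\in C^\infty$, then $\F$ is $C^\infty$.
\end{theorem}

The symmetric statements hold for $\F^*$, so the main theorem of \cite{CLW} is contained in the case $\beta=0$ of Theorem \ref{main2}. If the domains overlap, our proofs apply unchanged in $\Om\setminus\ol{\Om^*}$. We prove both theorems together, writing $\sigma=0$ for a general convex target. Thus $\beta+\sigma>0$, and $\gamma$ is always given by \eqref{gamma}. We do not claim that \eqref{gamma} is optimal when $\beta$ and $\sigma$ are both positive.

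For complete transport between positive densities, global $C^{2,\alpha}$ regularity of the potential is due to Caffarelli \cite{C96} for uniformly convex domains, to Chen, Liu and Wang \cite{CLW1} for convex $C^{1,1}$ domains, and to Collins and Tong \cite{CT} for convex $C^{1,\alpha}$ domains. For densities which are powers of the distance, Jhaveri and Savin \cite{JS} obtained second order boundary expansions on uniformly convex $C^{1,1}$ domains in the plane. They also proved a Liouville theorem in all dimensions, which we use. Blow-ups of mixed homogeneity for degenerate densities are studied in \cite{CT} as well.

When $\beta>0$ the potential $u$ grows like $s^{(2+\beta)/(1+\beta)}$ across $\F$, so it is not $C^2$ up to $\F$. This anisotropy explains Theorem \ref{main1}. A sub-level set of height $h$ of the dual potential has length $h^{1/(2+\beta)}$ in the direction of transport and width $h^{1/2}$. Normalising it flattens every corner of $\Om^*$, provided that the direction of transport points strictly into $\Om^*$.

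The central step is to prove this obliqueness for an arbitrary convex target. In \cite{CLW} it is derived from the parabolic shape of $\p\Om^*$, which is not available here. We use instead that $\F$ agrees with a sphere up to an error $O(h)$ in a sub-level set of height $h$. Hence every blow-up of $U$ is bounded by a quadric. An integration by parts then gives obliqueness, using only that the limit density is monotone in one direction.

In \S\ref{S2} we introduce the potentials and prove that $\F$ is $C^1$. In \S\ref{S3} we construct blow-up limits and identify them, assuming obliqueness. The $C^{2,\gamma}$ estimate is proved in \S\ref{S4}, and \S\ref{S5} treats smoothness and the optimality of the exponent. Obliqueness is proved in \S\ref{S6}.

\section{Preliminaries}\label{S2}

We write $x=(x',x_n)$, and $D'$, $\Delta'$ act on the first $n-1$ variables. Densities are identified with measures. The positive constants $c,C$ may change from line to line. For duality, and for the uniqueness and stability of optimal maps, see \cite{V}.

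\subsection{Potential functions}
Let $f_m,g_m$ be the marginals of the optimal plan $\pi$. As in \cite{CM}, add an isolated point to each of $\ol\Om$ and $\ol{\Om^*}$, with masses $\int g-m$ and $\int f-m$, and let transport to or from these points be free. Then $\pi$ extends to an optimal plan of a complete transport problem. Kantorovich duality gives a constant $\lambda\ge0$ and continuous functions $\varphi\ge0$ on $\ol\Om$, $\psi\ge0$ on $\ol{\Om^*}$ such that
\[
\varphi(x)+\psi(y)\ge\lambda-\tfrac12|x-y|^2,
\]
with equality on $\spt\pi$. Moreover $\varphi=0$ on $\spt(f-f_m)$ and $\psi=0$ on $\spt(g-g_m)$. Put
\[
A(x)=\max_{y\in\ol{\Om^*}}\big\{\lambda-\psi(y)-\tfrac12|x-y|^2\big\},\qquad u=A+\tfrac12|x|^2,\qquad \bar f=f_m+g-g_m .
\]
Then $u$ is convex and $\p u(\R^n)\subset\ol{\Om^*}$. The maximum is non-negative and attained at $y$ if $(x,y)\in\spt\pi$, and also if $x=y\in\spt(g-g_m)$. Therefore
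\begin{equation}\label{push}
(Du)_\#\bar f=g,\qquad A\ge0\ \text{ on }\spt\bar f,\qquad \p u(\spt\bar f)=\ol{\Om^*}.
\end{equation}
The Legendre transform $v=u^*$ is thus Lipschitz on $\ol{\Om^*}$ and infinite elsewhere.

We have $A\le\varphi=0$ on $\spt(f-f_m)$. The set $\Om\cap\{A=0\}$ is null, since $DA=Du-x\neq0$ a.e.\ in $\Om$. Hence $\bar f=f\chi_{\{A>0\}}$ in $\Om$. From now on $U=\Om\cap\{A>0\}$; by Lemma \ref{C1} below, this is exactly the active region. For $y\in\p u(x_1)$,
\begin{equation}\label{ball}
A(x)\ge A(x_1)+\tfrac12\big(|x_1-y|^2-|x-y|^2\big),
\end{equation}
with equality if $y\in\p u(x)$. This is the interior ball property of \cite{CM}. It shows that $\F=\Om\cap\{A=0\}$.

\subsection{Sub-level sets}
We call $(w,F,G)$ \emph{admissible} if $w:\R^n\to\R$ is convex, $F,G\ge0$ are locally bounded, $F$ has positive mass, the set $V=\{G>0\}$ is open and convex, $\p w(\R^n)\subset\ol V$, and
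\begin{gather}
F(K)=G(\p w(K))\quad\text{for all compact or open }K,\label{balance}\\
G(y+s(z-y))\ge\Lambda^{-1}s^\beta G(z)\quad\text{for }y\in\ol V,\ z\in\R^n,\ 0<s\le1.\label{QC}
\end{gather}
Since $d$ is concave in $\Om^*$, the triple $(u,\bar f,g)$ is admissible. Affine normalisations preserve admissibility and the constant $\Lambda$.

By \eqref{balance} the graph of $w$ contains no line. So by \cite{C92b}, for each $x_1$ and $h>0$ there is an affine function $\ell$ with $\ell(x_1)=w(x_1)+h$ such that the \emph{centred sub-level set} $S=S_h(x_1)=\{w<\ell\}$ is bounded and has centre of mass $x_1$. Dilations of $S$ are taken about $x_1$. If $x_1=0$ and $w\ge w(0)=0$, then $-S\subset nS$, and consequently
\begin{equation}\label{sec}
0\le w\le\ell\le(n+1)h\ \text{ in }S,\qquad \{z: w(z)<h,\ w(-z)<h\}\subset nS.
\end{equation}
Write $\cD w(x_1;z)=w(x_1+z)+w(x_1-z)-2w(x_1)$. Then
\begin{equation}\label{sec2}
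\cD w(x_1;z)\le2h\quad\text{if }x_1+nz\in S_h(x_1).
\end{equation}

The next lemma is a form of Caffarelli's geometric decay of sub-level sets. Its first step follows \cite[\S3]{JS}.

\begin{lemma}\label{dbl}
Let $(w,F,G)$ be admissible and suppose that
\begin{equation}\label{D}
0<F(S_h(x_1))\le C_0F(\tfrac12S_h(x_1))\quad\text{for }0<h<h_0 .
\end{equation}
Then $\cD w(x_1;2z)\le C\,\cD w(x_1;z)$ whenever $\cD w(x_1;z)<h_0/C$, where $C$ depends only on $n,\beta,\Lambda,C_0$. In particular $\cD w(x_1;z)>0$ for $z\ne0$.
\end{lemma}

\begin{proof}
Assume $x_1=0$ and $w\ge w(0)=0$. We first show that
\begin{equation}\label{alex}
(\ell-w)(x)\ge h/2\quad\Longrightarrow\quad(1+c)x\in S .
\end{equation}
By John's lemma we may normalise so that $h=1$ and $B_1\subset S\subset B_{n^{3/2}}$. With $\bar y=D\ell$, \eqref{sec} gives $\p w(\frac12S)\subset B_C(\bar y)$. Let $\rho=\dist(x,\p S)$, and let $e$ be the outer unit normal at a nearest point of $\p S$. If $p\cdot(z-x)<\frac12$ for all $z\in\ol S$, then $\bar y+p\in\p w(S)$. Hence
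\[
B_c(\bar y+se)\subset\p w(S)\subset\ol V\quad\text{for }0\le s\le1/(4\rho).
\]
For $s\le1/(8\rho)$ this ball is the image of $B_C(\bar y)$ under a homothety of fixed ratio centred in $\ol V$. By \eqref{QC} and \eqref{balance}, its $G$-measure is at least $cF(\frac12S)$. At least $c/\rho$ of these balls are disjoint, so $F(S)\ge c\rho^{-1}F(\frac12S)$. Thus $\rho\ge c$, which gives \eqref{alex}.

Fix $z\ne0$ and $h>\cD w(0;z)$, and let $b_\pm(h)=\sup\{s:w(\pm sz)\le h\}\ge1$. Choose the sign for which the affine function defining $S_{2h}$ does not decrease along $\pm z$. Then $b_\pm(h)$ is finite, and \eqref{alex} applies to the point $\pm b_\pm(h)z$ of $S_{2h}$. With $M=2(n+1)$, \eqref{sec} and $-S_{2h}\subset nS_{2h}$ give
\[
b_\pm(Mh)\ge(1+c)\,b_\pm(h),\qquad b_\mp(Mh)\ge b_\pm(h)/n.
\]
Among the heights $h,Mh,\dots,M^{2k}h$, one sign is chosen at least $k+1$ times. So both numbers $b_\pm(M^{2k+1}h)$ are at least $(1+c)^k/n$, which exceeds $2$ for a fixed $k$. This proves the inequality. If $\cD w(0;z)=0$, iterating it produces a line in the graph of $w$, which is impossible.
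\end{proof}

\begin{lemma}\label{cons}
Let $(w,F,G)$ be admissible.

$(i)$ Suppose that $F$ is positive and locally H\"older in an open set $W$, that $G$ is locally H\"older in $V$, and that \eqref{D} holds at each point of $W$ for some $C_0,h_0$. Then $w$ is not affine on any segment meeting $W$. Moreover $w\in C^2(W)$, $Dw(W)\subset V$ and $\det D^2w=F/G(Dw)$ in $W$.

$(ii)$ Let $K\ni0$ be a closed convex set with non-empty interior, and let \eqref{D} hold with the same constants at all points of $K$ near $0$. Then $w$ is differentiable at $0$. If $w(0)=0$ and $Dw(0)=0$, then
\begin{equation}\label{growth}
w(-x/2)\le Cw(x),\qquad w(x/2)\le2^{-1-c}w(x)\qquad\text{for }x\in K\text{ near }0.
\end{equation}
\end{lemma}

\begin{proof}
$(i)$ The first assertion follows from Lemma \ref{dbl}. If $y\in\p w(x)\cap\p V$, then $w$ is affine on the ray from $x$ in the direction of an outer normal of $V$ at $y$. Hence $\p w(W)\subset V$, and the Monge--Amp\`ere measure of $w$ is locally comparable to Lebesgue measure in $W$. The rest is Caffarelli's interior regularity for strictly convex solutions \cite{C90,C92}.

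$(ii)$ Subtract any support function at $0$. By convexity and Lemma \ref{dbl},
\[
w(-\tfrac x2)+\tfrac12w(x)\le\cD w(\tfrac x2;x)\le C\,\cD w(\tfrac x2;\tfrac x2)=C\big(w(x)-2w(\tfrac x2)\big).
\]
This gives \eqref{growth}. If $e$ points into the interior of $K$, choose the support function so that $w(se)=o(s)$ as $s\downarrow0$. Then also $w(-se)=o(s)$. So $\p w(0)$ has zero width in an open set of directions, and is a single point.
\end{proof}

\subsection{$C^1$ regularity of $\F$}
For $x_1\in U$, the sets $S_h(x_1)$ of $u$ with $h<1$ are uniformly bounded by \eqref{sec2}. As $\bar f$ is bounded, and bounded below near $x_1$, \eqref{D} holds at $x_1$. Thus Lemma \ref{cons}$(i)$ applies to $u$ in $U$.

\begin{lemma}\label{C1}
Let $x_0\in\F$.

$(i)$ Condition \eqref{D} holds for $u$, with the same constants, at all points of $\ol U$ near $x_0$.

$(ii)$ $u$ is differentiable at $x_0$, and $\F$ is a $C^1$ hypersurface with inner normal $\nu(x)=(Du(x)-x)/|Du(x)-x|$.

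$(iii)$ $y_0=Du(x_0)$ lies on $\p\Om^*$, and $\nu(x_0)\cdot\nu^*\ge0$ for every inner normal $\nu^*$ of $\Om^*$ at $y_0$.

$(iv)$ $Du$ is a homeomorphism from a neighbourhood of $x_0$ in $\ol U$ onto a neighbourhood of $y_0$ in $\ol{\Om^*}$. In $\Om^*$ near $y_0$, the function $v$ is $C^2$, $Dv\in U$, and $\det D^2v=g/f(Dv)$.
\end{lemma}

\begin{proof}
Take any $y_0\in\p u(x_0)$ and let $B=B_{|x_0-y_0|}(y_0)$. The convex set $\p v(y_0)$ does not meet $B$, since otherwise $u$ would be affine on a segment meeting $U$. By \eqref{push} and the equality case of \eqref{ball}, $\p v(y_0)\cap\spt\bar f\subset\ol B$. As $B$ is strictly convex,
\begin{equation}\label{only}
\p v(y_0)\cap\spt\bar f=\{x_0\}.
\end{equation}
All gradients of $v$ lie in $\spt\bar f$. A subdifferential is the sum of the closed convex hull of the limiting gradients and the outer normal cone of the domain \cite[Theorem 25.6]{R}. Hence $\p v(y_0)=x_0-\cN$, where $\cN$ is the cone of inner normals of $\Om^*$ at $y_0$. This cone contains no line, so $\cD u(x_0;z)>0$ for $z\ne0$. By \eqref{sec2}, $S_h(x_1)$ shrinks to $x_0$ as $h\to0$ and $x_1\to x_0$.

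$(i)$ Let $S=S_h(x_1)$, with $x_1\in\ol U$ near $x_0$ and $h$ small. Denote the right hand side of \eqref{ball} by $A_1$. It is concave, and $A_1\le A\le A_1+(n+1)h$ in $S$. Since $u$ is Lipschitz, $B_{ch}(x_1)\subset S$, so $A_1(z)\ge ch$ at some $z\in\frac14S$. A homothety of small fixed ratio centred at $z$ therefore maps $S\cap U$ into $\frac12S\cap U$. This proves \eqref{D}.

$(ii)$ Lemma \ref{cons}$(ii)$ with $K=\ol B$ gives differentiability. By convexity, $A(x)-A(z)=(y_0-x_0)\cdot(x-z)+o(|x-z|)$ as $x,z\to x_0$. This holds at every $x_0\in\F$, so $\F$ is $C^1$ with the stated normal.

$(iii)$ Suppose that $y=y_0-s\nu(x_0)\in\ol{\Om^*}$ for a small $s>0$, and take $x\in\p v(y)\cap\spt\bar f$. Then $|x-y|\le|x_0-y|$ by \eqref{ball}, and $(x-x_0)\cdot\nu(x_0)\le0$ by monotonicity. This forces $x=x_0$, contradicting $(ii)$. So $y_0\in\p\Om^*$. The inequality holds because $x_0-\cN$ does not meet $B$.

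$(iv)$ $Du$ is continuous on $U\cup\F$, and it is injective there by Lemma \ref{cons}$(i)$ and \eqref{only}. By \eqref{push} and \eqref{only}, each $y\in\ol{\Om^*}$ near $y_0$ is the image of a point of $\ol U$ near $x_0$. If $y\in\Om^*$, this point lies in $U$ by $(iii)$.
\end{proof}

\section{Blow-up analysis}\label{S3}

Fix $x_0\in\F$, and let $y_0=Du(x_0)$ and $r=|y_0-x_0|$. We translate $x_0$ and $y_0$ to the origin separately, subtract the support function of $u$, and rotate so that $\nu(x_0)=e_n$. Then $u,v\ge0$ vanish at $0$, and
\begin{equation}\label{U}
U=\big\{rx_n+u(x)>\tfrac12|x|^2\big\}\quad\text{near }0.
\end{equation}
Also $u$ satisfies \eqref{growth} in $\ol B$, where $B=B_r(re_n)$. This gives $u\le C|x|^{1+c}$ in a double cone about the $x_n$-axis, and then near $0$ by convexity.

\subsection{Compactness}
Choose linear maps $T_h$ such that $E_h=T_hB_1$ satisfies $E_h\subset S_h(0)\subset n^{3/2}E_h$. Put $H_h=|T_h^\top e_n|=\sup_{E_h}x_n$. The sets $S_h(0)$ shrink to $0$, and by \eqref{sec} and the bound $u\le C|x|^{1+c}$,
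\begin{equation}\label{T}
\|T_h\|\to0,\qquad h/H_h\le h\|T_h^{-1}\|\le Ch^{c}\qquad\text{as }h\to0.
\end{equation}
The next estimate plays the role of the uniform density in \cite{C96}.

\begin{lemma}\label{dens}
$\|T_h\|^2\le CH_h$ for small $h$.
\end{lemma}

\begin{proof}
There is an open set of unit vectors $\xi$ such that $y+s\xi\in\Om^*$ whenever $y\in\ol{\Om^*}$, $|y|<c$ and $0<s<c$. Choose one with $|T_h^\top\xi|\ge c\|T_h\|$. Let $x$ maximise $\xi\cdot x$ on $\{u\le\ell\}=\ol{S_h(0)}$. Then $D\ell+s\xi\in\p u(x)$ for some $s>0$. Both this point and $D\ell\in\p u(S_h(0))$ are close to $0$. Hence $D\ell+s\xi\in\Om^*$, and $x\in U$ by Lemma \ref{C1}$(iv)$. Now \eqref{U} gives $c\|T_h\|^2\le|x|^2\le C(H_h+h)\le CH_h$.
\end{proof}

Let $u_h(x)=u(T_hx)/h$, $v_h=u_h^*$, $V_h=h^{-1}T_h^\top\Om^*$, and
\[
F_h(x)=\frac{\bar f(T_hx)}{f(0)},\qquad G_h(y)=\frac{h^n}{(\det T_h)^2}\,\frac{g(hT_h^{-\top}y)}{f(0)} .
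\]
The triples $(u_h,F_h,G_h)$ are admissible.

\begin{lemma}\label{blow}
Every sequence $h\to0$ has a subsequence along which $u_h\to u_0$ locally uniformly in $\R^n$, the convex sets $V_h$ converge to $V_0$, and $F_h\to\chi_{U_0}$, $G_h\to G_0$ in $L^1_{loc}$. The limit is admissible and has the following properties, with constants independent of the sequence.

$(i)$ $U_0=\{a\cdot x>Q_0(x)\}$, where $a=\lim T_h^\top e_n/H_h$ and $Q_0(x)=\lim|T_hx|^2/(2rH_h)$.

$(ii)$ $G_0$ is log-concave and $G_0\le C_R$ in $B_R$. Each of $\chi_{U_0}$ and $G_0$ is at least $c$ on some ball of radius $c$ in $B_C$.

$(iii)$ $u_0$ is strictly convex on $\ol{U_0}$, is differentiable at each point of $\ol{U_0}$, and satisfies \eqref{growth} with $K=\ol{U_0}$.

$(iv)$ $Du_0:\ol{U_0}\to\ol{V_0}$ is a homeomorphism and a $C^1$ diffeomorphism of the interiors. It pushes $\chi_{U_0}$ to $G_0$. Both $Du_0$ and its inverse map points of $B_R$ into $B_{C_R}$.

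$(v)$ If $\ol{V_h}\ni y_h\to y$, then $v_h(y_h)\to v_0(y)$, where $v_0=u_0^*$.
\end{lemma}

\begin{proof}
By \eqref{sec} and Lemma \ref{dbl}, $0\le u_h\le C_R$ in $B_R$ for small $h$. So $u_h$ subconverges, and $(i)$ follows from \eqref{U}, \eqref{T} and Lemma \ref{dens}. In particular $F_h(B_1)\ge c$.

Let $\bar y_h$ be the slope defining the normalised set $S=T_h^{-1}S_h(0)$. Then $B_c(\bar y_h)\subset\p u_h(S)\subset B_C$. By \eqref{balance}, $G_h(B_c(\bar y_h))\le C$ and $G_h(B_C)\ge c$. By \eqref{QC},
\[
\sup_{B_R}G_h\le C_R\inf_{B_{c/2}(\bar y_h)}G_h.
\]
This gives the bounds in $(ii)$. Up to a factor tending to $1$, $G_h$ is a constant times the $\beta$-th power of a positive concave function on $V_h$. So $V_h$ and $G_h$ subconverge, and $G_0$ is log-concave. The identity \eqref{balance} passes to the limit by the weak continuity of Monge--Amp\`ere measures.

Since $U_0$ is convex, \eqref{D} holds for $u_0$ at every point of $\ol{U_0}$, with $C_0=2^n$. Lemmas \ref{dbl} and \ref{cons} give $(iii)$. They also show that $Du_0$ is continuous and injective on $\ol{U_0}$, and a local diffeomorphism in $U_0$.

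We claim that, for small $h$, if $x\in\spt F_h$ and $\p u_h(x)$ meets $B_R$, then $|x|\le C_R$. By \eqref{T} and \eqref{only}, $X=T_hx$ is a point of $\ol U$ close to $0$. By \eqref{U}, $X^\sharp=X+\frac2ru(X)e_n$ lies in $\ol B$, and $u(X^\sharp)\le Cu(X)$. Let $x^\sharp=T_h^{-1}X^\sharp$. As $u_h(x)\le R|x|$, \eqref{T} gives $|x^\sharp-x|\le|x|/2$. If $|x^\sharp|$ is large, \eqref{sec} and \eqref{growth} yield
\[
c|x^\sharp|^{1+c}\le u_h(x^\sharp)\le CR|x|,
\]
and the claim follows.

Finally let $\ol{V_h}\ni y_h\to y$, and choose $x_h\in\spt F_h$ with $y_h\in\p u_h(x_h)$. By the claim, $x_h$ subconverges to some $x\in\ol{U_0}$. Then $y=Du_0(x)$ and $v_h(y_h)=x_h\cdot y_h-u_h(x_h)\to v_0(y)$. This proves $(iv)$ and $(v)$.
\end{proof}

\subsection{A tangential estimate}
Pogorelov's estimate is applied in directions of invariance in \cite{C96,JS}. We need it for log-concave densities.

\begin{lemma}\label{pog}
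Let $e$ be a unit vector. If $U_0$ is invariant under translations along $e$, then $u_0(se)\le Cs^2$ for $|s|\le c$. If $G_0$ is invariant under these translations, then $v_0(se)\le Cs^2$ for $|s|\le c$.
\end{lemma}

\begin{proof}
We use only $(ii)$ and $(iv)$ of Lemma \ref{blow}, which are symmetric in the two sides. So it suffices to prove the first statement, with $e=e_1$. Let $G_0\ge c$ on $B_c(\bar y)\subset B_C$. Any convex function $w$ which agrees with $u_0$ on $U_0\cap(Du_0)^{-1}(B_c(\bar y))$ satisfies $w\ge\bar y\cdot x+c|x|-C$. Hence $w\ge\bar y\cdot x+2$ outside a fixed ball $B_R$. Fix $K$ such that $B_K$ contains $B_c(\bar y)$ and $Du_0(U_0\cap B_{R+1})$. The set $W=U_0\cap(Du_0)^{-1}(B_K)$ is bounded and connected.

On a large fixed ball, let $F_j$ be a mollification of $\chi_W$ plus $1/j$. On the same ball, let $e^{\Gamma_j}$ be a Gaussian mollification of $G_0\chi_{B_K}$, normalised to have the same mass. For large $j$, $F_j$ is independent of $x_1$ in $B_R$, $\Gamma_j$ is concave by Pr\'ekopa's theorem, and $\Gamma_j\le\Gamma_j(\bar y)+C$. The potentials $w_j$ from $F_j$ to $e^{\Gamma_j}$, with $w_j(0)=0$, are uniformly Lipschitz and smooth \cite{C92}. By stability they subconverge uniformly to a convex function equal to $u_0$ on $\ol W$.

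Drop the index $j$ and put $\zeta=1+\bar y\cdot x-w$, so that $\{\zeta>0\}\Subset B_R$. Let $\mathcal M=w^{ik}\p_{ik}+D\Gamma(Dw)\cdot D$. We differentiate $\log\det D^2w+\Gamma(Dw)=\log F$ and use the concavity of $\Gamma$ to obtain
\begin{gather*}
\mathcal Mw_1=0,\qquad \mathcal Mw_{11}\ge w^{ik}w^{pq}w_{1ip}w_{1kq},\\
\mathcal M\zeta\ge-n-\Gamma(Dw)+\Gamma(\bar y)\ge-C .
\end{gather*}
At a maximum point of $\log w_{11}+\log\zeta+\frac12w_1^2$, diagonalise $D^2w$ by a linear map fixing $e_1$. There $w_{11i}/w_{11}=-\zeta_i/\zeta$ for $i>1$, and
\[
0\ge\sum_{i>1}\frac{w_{11i}^2}{w_{11}^2w_{ii}}-\sum_i\frac{\zeta_i^2}{\zeta^2w_{ii}}-\frac C\zeta+w_{11}
=w_{11}-\frac C\zeta-\frac{\zeta_1^2}{\zeta^2w_{11}} .
\]
Thus $\zeta w_{11}\le C$, and $w_{11}\le C$ in $B_c$. In the limit, $u_0(se)+u_0(-se)\le Cs^2$.
\end{proof}

\subsection{The limit profile}
The following proposition is proved in \S\ref{S6}, using only \S\ref{S2} and Lemma \ref{blow}.

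\begin{proposition}[Obliqueness]\label{obl}
For every $z\in\F$, we have $Du(z)+s\nu(z)\in\Om^*$ for all small $s>0$.
\end{proposition}

For $z\in\F$ near $x_0$, choose a basis of $\R^n$ which depends continuously on $z$ and whose last vector is $\nu(z)$. If $\sigma>0$, take the other vectors tangent to $\p\Om^*$ at $Du(z)$. We use this basis for $y$, with origin $Du(z)$, and the dual basis for $x$, with origin $z$. Normalise $u,v$ as before, and absorb the Jacobian factor in $g_0$. Then \eqref{U} becomes
\begin{equation}\label{U2}
U=\{x_n+u(x)/r>Q(x)\}\quad\text{near }0,
\end{equation}
where $Q$ is a positive definite quadratic form. Extend $d$ as the signed distance, which is concave on $\R^n$. Near $0$, uniformly in $z$,
\begin{equation}\label{d}
c\le d(0,s)/s\le1,\qquad |d(y)-d(0,y_n)|\le C|y'|\,|y|^\sigma .
\end{equation}
The first estimate follows from Proposition \ref{obl} and concavity. The second holds because the gradient of $d$ is the inner normal at the nearest boundary point. By concavity, the limit $k=\lim_{s\downarrow0}s^{-\beta}g(0,s)/f(0)>0$ exists.

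A \emph{frame} at $z$ is a triple $(h,N,t)$, where $h,t>0$ and $N$ is an $(n-1)\times(n-1)$ matrix with $h^n=(\det N)^2t^{2+\beta}$. To a frame we attach the quantities
\begin{gather*}
H=h/t,\qquad L=h\|N^{-1}\|,\qquad R=\|N\|,\\
\bar\delta=(L+H+R)^\alpha+R(R+t)^\sigma/t,\qquad \eta=\bar\delta+t+L^2/H,
\end{gather*}
the rescaled target $V=\{y:(Ny',ty_n)\in\Om^*\}$, and the dual functions
\[
\tilde v(y)=h^{-1}v(Ny',ty_n),\qquad \tilde u(x)=h^{-1}u(hN^{-\top}x',Hx_n).
\]

\begin{proposition}\label{profile}
There is a sequence of frames at $x_0$ with $\eta\to0$ such that
\[
\tilde v(y)-\tfrac12|y'|^2-\frac{k\,|y_n|^{2+\beta}}{(1+\beta)(2+\beta)}\to0
\]
uniformly on the part of $\ol V$ in any fixed ball.
\end{proposition}

\begin{proof}
We express $T_h$ in the new coordinates. This does not change $u_h$ or $H_h$.

\emph{Step 1.} Fix $i<n$ and let $\mu(h)=h^{1/2}|T_h^{-1}e_i|$. We claim that there is $C_*$ such that, for every $\theta\in(0,1)$,
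\begin{equation}\label{mu}
\mu(\theta h)\le\max\{C_*\mu(h),\,C_*\theta^{-1/2}\}\quad\text{for all small }h .
\end{equation}
By \eqref{sec} and convexity, $c\theta E_h\subset E_{\theta h}\subset CE_h$. This settles the case $\mu(h)\le1$. Consider now a blow-up sequence with $\mu(h)\ge1$, and let $e$ be a limit of the directions of $T_h^{-1}e_i$. Then $a\cdot e=0$ and $Q_0(e)\le C\lim h/H_h=0$, so $U_0$ is invariant along $e$. Lemma \ref{pog} gives $u_h(\pm c\theta^{1/2}e)\le\theta/2+o(1)$. By \eqref{sec}, $|T_{\theta h}^{-1}e_i|\le C_*\theta^{-1/2}|T_h^{-1}e_i|$, which proves \eqref{mu}.

Given $\epsilon>0$, choose $\theta$ with $C_*\le\theta^{-\epsilon}$ and iterate. We get $\mu(h)\le C_\epsilon h^{-\epsilon}$. For the ellipsoid $Y_h=hT_h^{-\top}B_1$ this means that
\[
R_h:=\sup_{Y_h}|y'|\le C_\epsilon h^{\frac12-\epsilon}.
\]

\emph{Step 2.} Let $t_h=\sup_{Y_h}y_n=h|T_h^{-1}e_n|$. Since $G_h\ge c$ somewhere in $B_C$,
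\[
h^n\le C|Y_h|^2(R_h+t_h)^\beta\le CR_h^{2n-2}t_h^2(R_h+t_h)^\beta .
\]
If $\beta>0$, this and Step 1 force $t_h>R_h$ for small $h$. In all cases we obtain $t_h^{2+\beta}\ge c_\epsilon h^{1+2n\epsilon}$. As $\beta+\sigma>0$, it follows that
\begin{equation}\label{flat}
R_h(R_h+t_h)^\sigma/t_h\to0 .
\end{equation}
Let $b$ be a limit of the directions of $T_h^{-1}e_n$. By \eqref{d} and \eqref{flat}, every blow-up has $V_0=\{b\cdot y>0\}$, and $G_0$ is a multiple of $(b\cdot y)^\beta$ there.

\emph{Step 3.} Fix $i<n$ and let $e$ be a limit of the directions of $T_h^\top e_i$. Then $e\cdot b=0$, so Lemma \ref{pog} applies to $v_0$. For $x\in T_h^{-1}E_{\theta h}\subset B_C$ and $s=c\theta^{1/2}$,
\[
s\,e\cdot x\le u_0(x)+v_0(se)\le C\theta+o(1).
\]
Hence $|T_{\theta h}^\top e_i|\le C\theta^{1/2}|T_h^\top e_i|$ for small $h$, with $C$ independent of $\theta$. Iteration gives $|T_h^\top e_i|\le C_\epsilon h^{1/2-\epsilon}$. By \eqref{T},
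\begin{equation}\label{flat2}
\|T_h\|^2\le C_\epsilon h^{1-2\epsilon}+CH_h^2=o(H_h).
\end{equation}
So $U_0=\{a\cdot x>0\}$. Moreover $a\cdot b=\lim h/(H_ht_h)$ is positive. Otherwise $-b\in\ol{U_0}$, while $u_0(-b)=0$ because $u_0$ does not decrease along $b$. This would contradict strict convexity.

\emph{Step 4.} Let $M$ map the unit ball of $\R^{n-1}$ onto $E_h\cap\{x_n=0\}$, and let $\hat T_h=\operatorname{diag}(M,H_h)$. The map $T_h^{-1}\hat T_h$ is an isometry on $\{x_n=0\}$. It subconverges to a map sending this hyperplane onto $a^\perp$ and $e_n$ to $b/(a\cdot b)$, which is invertible. So we may normalise with $\hat T_h$ in place of $T_h$. The limit potential then transports Lebesgue measure on $\{x_n>0\}$ to a multiple of $y_n^\beta$ on $\{y_n>0\}$.

The Liouville theorem of Jhaveri and Savin \cite[Theorem 1.4]{JS} states that such a convex function has the form
\[
p_0+p'\cdot x'+x'\cdot Zx'+p_nx_n^{\frac{2+\beta}{1+\beta}}\qquad\text{in }\{x_n\ge0\},
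\]
with $Z$ positive definite and $p_n>0$. Here $p_0=0$ and $p'=0$. After multiplying $M$ by a fixed matrix, the dual limit is $\frac12|y'|^2+c'y_n^{2+\beta}$.

Put $N=hM^{-\top}$ and $t=h/H_h$. Since the densities converge, $(\det N)^2t^{2+\beta}/h^n$ has a positive limit. Multiplying $t$ by a convergent factor, we obtain frames. The equation then determines $c'$. Finally $\eta\to0$ by \eqref{T}, \eqref{flat} and \eqref{flat2}, and the convergence of $\tilde v$ follows from Lemma \ref{blow}$(v)$.
\end{proof}

\section{$C^{2,\gamma}$ regularity}\label{S4}

We use an improvement of flatness argument in the style of De Silva \cite{DS}. The method was applied to degenerate complete transport in \cite{JS}. To reach the exponent \eqref{gamma}, we compare with exact solutions which contain both the curvature of $\F$ and the whole profile of $g$ in the direction of transport.

Put $\kappa=2/(2+\beta)$ and $\cC_\rho=\{|y'|<\rho,\ |y_n|<\rho^\kappa\}$. Consider a frame with small $\eta$ at a point $z$ near $x_0$. Then
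\[
\det D^2\tilde v=\Psi(y,D\tilde v)\ \text{ in }V\cap\cC_1,\qquad \Psi(y,x)=\frac{t^{-\beta}g(Ny',ty_n)}{f(hN^{-\top}x',Hx_n)} .
\]
By \eqref{U2}, the rescaled active region is $\{x_n+\tau\tilde u>\tilde Q\}$, where $\tau=t/r$ and $\tilde Q(x)=Q(hN^{-\top}x',Hx_n)/H$. Note that
\begin{equation}\label{Q}
\tau+\|\tilde Q\|\le C\eta,\qquad|\tilde Q(x)-\tilde Q(x',0)|\le C(L+H)|x||x_n| .
\end{equation}
The corresponding boundary operator is
\[
\cB[\phi]=\phi_n+\tau(y\cdot D\phi-\phi)-\tilde Q(D\phi).
\]
Let $G(s)=\Psi(se_n,0)$ for $s>0$, extended by its limit at $0$ to $s\le0$. Then $cs^\beta\le G\le Cs^\beta$ on $(0,1]$, and $G$ is uniformly H\"older continuous. Set
\[
\mathcal E_\delta(s)=\delta+\beta\delta(|s|+\delta)^{\beta-1},\qquad\text{so that}\quad\int_{-1}^1\mathcal E_\delta\le C\delta .
\]
By \eqref{hyp} and \eqref{d}, for $y\in\cC_1$ and bounded $x$ we have
\begin{equation}\label{err}
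\begin{gathered}
\{y_n>C\bar\delta\}\subset V\subset\{y_n>-C\bar\delta\},\\
|\Psi(y,x)-G(y_n)|\le C\mathcal E_{\bar\delta}(y_n)\quad\text{if }y\in V.
\end{gathered}
\end{equation}

\subsection{The linearised equation}
Let $G_\infty$ be a uniform limit of such functions $G$, and put
\begin{gather*}
\cL w=w_{nn}+G_\infty(|y_n|)\Delta'w,\qquad \cI\phi(s)=\int_0^s(s-s')G_\infty(s')\phi(s')\,ds',\\
v_\infty=\tfrac12|y'|^2+\cI1(y_n).
\end{gather*}
For a polynomial $p(y')$, let $\cH_p=\sum_{j\ge0}(-\Delta')^jp(y')\,\cI^j1(|y_n|)$. It solves $\cL\cH_p=0$.

\begin{lemma}\label{lin}
Let $D\subset\R^{n-1}$ be open. Let $-1\le\underline w\le\ol w\le1$ be lower and upper semicontinuous on $D\times[0,1)$, and equal in $D\times(0,1)$ to a $C^2$ solution $w$ of $\cL w=0$. Suppose that on $D\times\{0\}$ no $C^2$ function with $\phi_n<0$ touches $\ol w$ from above, and none with $\phi_n>0$ touches $\underline w$ from below.

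Then $\underline w=\ol w$, and the even extension of $w$ is a $C^2$ solution which is smooth in $y'$. If $\dist(y',\p D)\ge\varrho$ with $\varrho\le1$, and $|y_n|\le\frac12$, then each derivative of order $j$ in $y'$ is bounded by $(Cj/\varrho)^j$.
\end{lemma}

\begin{proof}
The hypotheses are invariant under translations in $y'$ and under the dilations $(\rho y',\rho^\kappa y_n)$. So continuity follows once the oscillation is shown to decay from $\cC_1$ to a smaller box. Suppose that $0\le\underline w\le\ol w\le1$ in $\cC_1\cap\{y_n\ge0\}$ and, say, $w(\frac12e_n)\ge\frac12$. Let
\[
\phi=\tfrac18-|y'|^2+y_n+Ky_n^2,
\]
with $K$ so large that $\cL\phi>0$. Fix $s_0>0$ with $s_0+Ks_0^2\le\frac18$. By the Harnack inequality, $w\ge c$ on $\{|y'|\le\frac12,\ y_n=s_0\}$. The minimum principle and the boundary condition give $\underline w\ge c\phi$ in $\{|y'|\le\frac12,\ 0\le y_n\le s_0\}$. This is the required decay, and so $\underline w=\ol w$.

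Let $W$ be a solution which is smooth in $y'$. Let $\zeta=\zeta_1(y')\zeta_2(y_n)$ be a cut-off function with $\zeta_2$ constant near $0$. For $i<n$,
\begin{equation}\label{bern}
\cL(\zeta^2W_i^2)\ge-C_\zeta G_\infty W_i^2,\qquad\cL(W^2)\ge2G_\infty W_i^2 .
\end{equation}
The maximum principle gives $\zeta^2W_i^2\le C_\zeta\sup W^2$.

Now take a small Euclidean ball $B$ centred on $D\times\{0\}$. Approximate $G_\infty(|y_n|)$ uniformly by smooth, positive, even functions, and solve the corresponding Dirichlet problems in $B$ with the even extension of $w$ as data. Affine functions are uniform barriers on $\p B$. By \eqref{bern} and the equation, all $y'$-derivatives of the solutions, and their second derivatives in $y_n$, are locally uniformly bounded. In the limit we get an even solution $W\in C^2(B)\cap C(\ol B)$, all of whose $y'$-derivatives are $C^2$. For $\epsilon>0$, the functions $\pm(w-W)+\epsilon(y_n+y_n^2)$ attain their maxima over the upper half ball on $\p B$. Hence $w=W$.

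The last assertion follows by using \eqref{bern} on $j$ nested cylinders with gaps $c\varrho/j$, for which $C_\zeta\le C(j/\varrho)^2$.
\end{proof}

Such a solution satisfies $w=w(y',0)-\cI\Delta'w$ for $y_n\ge0$. Iterating this identity has two consequences. First, if $D=\{|y'|<1\}$ and $p$ is the Taylor polynomial of degree $l$ of $w(\cdot,0)$, then
\begin{equation}\label{taylor}
\|p\|\le C_l,\qquad|w-\cH_p|\le C_l\rho^{l+1}\ \text{ in }\cC_\rho .
\end{equation}
Second, if $D$ is connected and $G_\infty=ks^\beta$, then
\begin{equation}\label{uc}
w(\cdot,0)=0\quad\Longrightarrow\quad w=0 .
\end{equation}
Indeed, locally $|w|=|(\cI\Delta')^jw|\le(Cjy_n)^{2j}/(2j)!$, which tends to $0$ for small $y_n$, and $w$ is analytic in $\{y_n>0\}$.

\begin{lemma}\label{comp}
Consider a sequence of frames, at points near $x_0$, with $\eta\to0$ and $G\to G_\infty$. Let $D\subset\{|y'|<1\}$ be open and $\cC=D\times(-1,1)$. Suppose that numbers $\eps\to0$, $\delta=o(\eps)$ and functions $\Phi\in C^2(\ol V\cap\cC)$ satisfy:

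$(a)$ $\|\Phi-v_\infty\|_{C^2}\to0$ and $|\tilde v-\Phi|\le\eps$ on $\ol V\cap\cC$;

$(b)$ $|\cB[\Phi]|\le C\delta$ on $\p V\cap\cC$;

$(c)$ $|\det D^2\Phi(y)-\Psi(y,x)|\le C\mathcal E_\delta(y_n)+o(1)|x-D\Phi(y)|$ for $y\in V\cap\cC$ and bounded $x$.

Then along a subsequence $(\tilde v-\Phi)/\eps-w\to0$ on $\ol V$, uniformly in compact subsets of $\cC$, where $w$ is an even solution as in Lemma \ref{lin}.
\end{lemma}

\begin{proof}
Let $w_\eps=(\tilde v-\Phi)/\eps$. On compact subsets of $\cC\cap\{y_n>0\}$, the limit $v_\infty$ is strictly convex, and $\Psi$ is uniformly positive and H\"older. Caffarelli's interior estimates give $\tilde v\to v_\infty$ in $C^2$ there. By $(c)$,
\begin{equation}\label{interior}
a^{ij}\p_{ij}w_\eps=o(1)(1+|Dw_\eps|),\qquad (a^{ij})\to\operatorname{diag}(G_\infty,\dots,G_\infty,1).
\end{equation}
By the $W^{2,p}$ and Schauder estimates \cite{GT}, $w_\eps$ subconverges in $\{y_n>0\}$ to a $C^2$ solution of $\cL w=0$. Let $\ol w$ and $\underline w$ be the upper and lower half-relaxed limits of $w_\eps$ on $D\times[0,1)$. It remains to check the boundary conditions in Lemma \ref{lin}.

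Let $y\in\p V$ lie in a fixed compact subset of $\cC$, and let $\hat\Phi$ be $C^1$ with $|D\hat\Phi|\le C$. If $\hat\Phi$ touches $\tilde v$ from below at $y$, then $D\hat\Phi(y)\in\p\tilde v(y)$. This point is not in the active region, since $y\notin V$. Hence $\cB[\hat\Phi](y)\le0$.

Suppose that $\hat\Phi$ touches $\tilde v$ from above at $y$. Take $x\in\p\tilde v(y)$ on the rescaled free boundary. Then $\nu^*=D\hat\Phi(y)-x$ is zero or an inner normal of $V$, so $\nu^*_n\ge|\nu^*|/2$ by \eqref{err}. The function $\mathfrak b(p)=p_n+\tau(y\cdot p-\tilde v(y))-\tilde Q(p)$ is concave and vanishes at $x$. Its gradient at $D\hat\Phi(y)$ is $e_n+o(1)$. Hence $\cB[\hat\Phi](y)\ge(e_n+o(1))\cdot\nu^*\ge0$.

Now let $\phi$ touch $\ol w$ from above at $\bar y\in D\times\{0\}$, with $\phi_n(\bar y)<0$. Adding $|y'-\bar y'|^2+\frac12|\phi_n(\bar y)|y_n-Ky_n^2$, we may assume that the contact is locally strict and that $\cL\phi\le-1$ near $\bar y$. Let $\chi''=2C\mathcal E_\delta$ and $\chi(0)=\chi'(0)=0$, with $C$ from $(c)$. Then $\|\chi\|_{C^1}=o(\eps)$. After adding a constant $o(\eps)$, the function $\hat\Phi=\Phi+\eps\phi-\chi(y_n)$ touches $\tilde v$ from above at points $y\to\bar y$.

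If $y\in\p V$, then $0\le\cB[\hat\Phi]=\eps(\phi_n+o(1))<0$. If $y\in V$, then, as the determinant is affine in the last diagonal entry,
\[
\Psi(y,D\hat\Phi)\le\det D^2\hat\Phi=\det D^2\Phi+\eps(\cL\phi+o(1))-(2+o(1))C\mathcal E_\delta(y_n).
\]
This contradicts $(c)$.

The argument for $\underline w$ is symmetric, with $\hat\Phi=\Phi+\eps\phi+\chi$. At an interior contact point we get $\det D^2\hat\Phi>\Psi(y,D\hat\Phi)>0$. As $D'^2\hat\Phi$ is close to the identity, $D^2\hat\Phi$ is positive definite, and this contradicts $D^2\hat\Phi\le D^2\tilde v$.
\end{proof}

\subsection{The iteration}
Let $P$ be a quadratic polynomial in $x'$ close to $P_*=\frac12|x'|^2$. It will approximate $\tilde u$ on the free boundary. Put $q_P(x')=\tilde Q(x',0)-\tau P(x')$ and
\begin{gather*}
\Phi_P(y)=\max_{x'}\{x'\cdot y'+y_nq_P(x')-P(x')\}+\omega(y_n),\\
\omega''=G\det(D^2P-y_nD^2q_P),\qquad\omega(0)=\omega'(0)=0 .
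\end{gather*}
If $x=D\Phi_P(y)$, then $y'=D(P-y_nq_P)(x')$ and $x_n=q_P(x')+\omega'(y_n)$. It follows that
\begin{equation}\label{model}
\begin{gathered}
\det D^2\Phi_P=G(y_n),\\
\cB[\Phi_P]=\omega'+\tau(y_n\omega'-\omega)+\tilde Q(x',0)-\tilde Q(x).
\end{gathered}
\end{equation}
Under a change of frame at $z$, $\Phi_P$ transforms like $\tilde v$ if $P$ is transformed like $\tilde u$.

\begin{lemma}\label{step}
There are $\theta,\eta_0\in(0,\frac12)$ with the following property. Suppose that $\eta$, $\eps$ and $\|P-P_*\|$ are at most $\eta_0$, that $\bar\delta\le\eta_0\eps$, and that $|\tilde v-\Phi_P|\le\eps$ in $\ol V\cap\cC_1$. Then there is a quadratic polynomial $\hat P$ such that
\[
\|\hat P-P\|\le C\eps,\qquad|\tilde v-\Phi_{\hat P}|\le\theta^{2+\gamma}\eps\ \text{ in }\ol V\cap\cC_\theta .
\]
\end{lemma}

\begin{proof}
Fix $\theta$ with $C_2\theta^3\le\frac12\theta^{2+\gamma}$, where $C_2$ is from \eqref{taylor}. Suppose that the statement fails along a sequence with $\eta_0\to0$. By \eqref{Q}, \eqref{err} and \eqref{model}, Lemma \ref{comp} applies to $\Phi_P$ with $\delta=\bar\delta$. Let $w$ be the limit, and let $p$ be as in \eqref{taylor} with $l=2$. Differentiating the definition of $\Phi_P$ in $P$ gives $\Phi_{P-\eps p}=\Phi_P+\eps\cH_p+o(\eps)$ on $\ol V\cap\cC_1$. So $\hat P=P-\eps p$ has the required properties, a contradiction.
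\end{proof}

\begin{proof}[Proof of the $C^{2,\gamma}$ regularity in Theorems \ref{main1} and \ref{main2}]
Given a frame $(h,N,t)$, we call $(\rho^2h,\rho N,\rho^\kappa t)$ the \emph{frame of scale} $\rho\le1$. Passing to it does not increase $\eta$. It multiplies $\bar\delta$ by at most $\rho^\gamma$, because
\[
2-\kappa\ge1,\qquad1-\kappa(1-\sigma)=\frac{\beta+2\sigma}{\beta+2}.
\]

Decrease $\eta_0$ so that $\eta_0\theta^{-2}$ is small, and then fix $\eps_0\ll\eta_0^2$. Proposition \ref{profile} provides a frame at $x_0$ in which $\eta<\eta_0$, $\bar\delta<\eta_0\eps_0$, and $|\tilde v-\Phi_{P_*}|<\eps_0$ on $\ol V\cap\ol{\cC_1}$. By continuity, the same triple has these properties at every $z\in\F$ near $x_0$. Fix such a point $z$ and put $\eps_j=\theta^{j\gamma}\eps_0$.

Starting from $P_0=P_*$, Lemma \ref{step} produces polynomials $P_j$ such that $|\tilde v-\Phi_{P_j}|\le\eps_j$ on $\ol V\cap\cC_1$ in the frame of scale $\theta^j$. To continue the induction we must check that $\|P_j-P_*\|\le\eta_0$. From the previous step, this norm is at most $C\eta_0\theta^{-2}$. Summing the increments gives $|D^2P_j-I|\le C\eps_0$. The function $\Phi_{P_j}(\cdot,0)$ is the Legendre transform of $P_j$. Thus $\tilde v(0)=0$ gives $|\min P_j|\le\eps_j$, while $\tilde v\ge0$ and \eqref{err} give $P_j(0)\le C\eps_j$. So $|P_j(0)|+|DP_j(0)|^2\le C\eps_j$, as needed.

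Expressed in the initial frame, $P_{j+1}-P_j=O(\theta^{j(2+\gamma)})$ on $\{|x'|\le\theta^j\}$. Hence $P_j$ converges to a quadratic form $P$ close to $P_*$, with the same bound for $P_j-P$, and
\begin{equation}\label{exp}
|\tilde v-\Phi_P|\le C\rho^{2+\gamma}\quad\text{in }\ol V\cap\cC_\rho,\quad 0<\rho\le1 .
\end{equation}

We now transfer this information to $\F$. In the frame of scale $\theta^j$, let $x$ be a free boundary point with $|x'|,|x_n|\le c_0$, where $c_0$ is small and fixed. Since $\tilde v\ge c$ on $\ol V\cap\p\cC_1$, the maximum in $\tilde u(x)=\max_{\ol V}\{x\cdot y-\tilde v(y)\}$ is attained in $\cC_1$. We have $\Phi_{P_j}(y)\ge x'\cdot y'+y_nq_{P_j}(x')-P_j(x')$. Equality holds up to $C\bar\delta$ at a point of $V\cap\cC_1$ with $y_n\le C\bar\delta$. Therefore
\[
|\tilde u(x)-P_j(x')|\le|x_n-q_{P_j}(x')|+C\eps_j .
\]
On the other hand, the equation of the free boundary reads
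\[
x_n-q_{P_j}(x')=\tilde Q(x)-\tilde Q(x',0)-\tau\big(\tilde u(x)-P_j(x')\big).
\]
By \eqref{Q}, we conclude that $|\tilde u(x)-P_j(x')|\le C\eps_j$ and $|x_n|\le C\eta_0\le c_0\theta^2$. If $|x'|\le\theta c_0$, the last inequality lets us repeat the argument in the next frame. Thus, in the initial frame,
\begin{equation}\label{onF}
\tilde u(x)=P(x')+O(|x'|^{2+\gamma}),\qquad x_n=q_P(x')+O(|x'|^{2+\gamma})
\end{equation}
on the free boundary near $0$. The $C^1$ hypersurface $\F$ has such an expansion at every $z$ near $x_0$, with uniform constants. It is therefore $C^{2,\gamma}$ near $x_0$.
\end{proof}

\section{Higher regularity and optimality}\label{S5}

After changing $N$ and $t$ by bounded factors, we may assume that $P=P_*$ in \eqref{exp} and \eqref{onF}. In this section we work in this frame and in its frames of scale $\rho$.

\subsection{Smoothness of $\F$}
\begin{proof}[Proof of Theorem \ref{main2}, completed]
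Let the data be smooth, and apply \S\ref{S4} with $\alpha=\sigma=\frac12$. All constants below are uniform for $z$ near $x_0$. Near $0$ we have $V=\{s>0\}$, where $s=y_n-\rho^*(y')$ and $\rho^*=O(|y'|^2)$ is smooth. Also $\Psi=s^\beta\Psi_0(y,x)$, where $\Psi_0$ is smooth and $\Psi_0(0,0)=k$.

\emph{Step 1: approximate solutions.} Give the monomial $(y')^Js^e$ the degree $|J|+\kappa e$. Let
\[
\Sigma=\mathbb N_0\cup\{\beta+i+j(1+\beta):i,j\in\mathbb N_0\},\qquad\Phi_*=\tfrac12|y'|^2+\frac{k\,s^{2+\beta}}{(1+\beta)(2+\beta)} .
\]
Let $\mathcal A$ consist of the sums of $\Phi_*$ and finitely many multiples of monomials of degree greater than $2$ with $e\in\{0,1\}\cup(\Sigma+2)$. The degrees form a discrete set. So they are all at least $2+\vartheta$, for some $\vartheta\in(0,\min\{\kappa,\frac12\})$.

The \emph{error} of $\Phi$ is the pair $\big(\det D^2\Phi-\Psi(y,D\Phi),\ \cB[\Phi]|_{s=0}\big)$. We say that it has \emph{order} $\mu$ if both entries are $O(\rho^{\mu-2})$ on $\cC_1$ in the frame of scale $\rho$. This corresponds to degree $\mu-2$ in the first entry and degree $\mu-\kappa$ in the second. The error of $\Phi_*$ has order $2+\vartheta$.

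For $\Phi\in\mathcal A$, the gradient $D\Phi$ is a smooth function of $(y,s^{1+\beta})$, and
\[
D^2\Phi=M_0(y)+s^{1+\beta}M_1+s^\beta m_2\,Ds\otimes Ds,
\]
where $M_0$ is smooth and $M_1,m_2$ are smooth in $(y,s^{1+\beta})$. The last term has rank one. Hence the first entry of the error has an asymptotic expansion in monomials with $e\in\Sigma$. The second entry is smooth in $y'$.

Let $\mu\ge2+\vartheta$, and let $\phi(y',s)$ have $C^2$ norm $O(\rho^{\mu-2})$ in the frame of scale $\rho$. In that frame $\tau$ and $\tilde Q$ are $O(\rho^\kappa)$, and $D_x\Psi$ and $\|s-y_n\|_{C^2}$ are $O(\rho)$. So adding $\phi$ to $\Phi\in\mathcal A$ changes the error by
\begin{equation}\label{change}
\big(\phi_{ss}+ks^\beta\Delta'\phi,\ \phi_s|_{s=0}\big)+O(\rho^{\mu-2+\vartheta}).
\end{equation}
If $\mu$ is the lowest order present in the error, its terms can be cancelled by a finite sum $\phi$ of allowed monomials of degree $\mu$. Indeed, we prescribe $\phi_s|_{s=0}$ and repeatedly integrate twice in $s$. The exponents stay in the allowed set, and the process stops because $\Delta'$ lowers the degree in $y'$. Thus, if the error of $\Phi\in\mathcal A$ has order $\mu$, we can make its order arbitrarily high by adding monomials of degree at least $\mu$.

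\emph{Step 2: bootstrap.} Let $(\mathrm P_\mu)$ be the statement that some $\Phi\in\mathcal A$ has error of order $\mu+1$ and satisfies $|\tilde v-\Phi|\le C_\mu\rho^\mu$ in $\ol V\cap\cC_\rho$ for small $\rho$, with $C_\mu\ge1$. By \eqref{exp} and Step 1, $(\mathrm P_{2+\vartheta})$ holds. We show that $(\mathrm P_\mu)$, for $\mu\ge2+\vartheta$, implies $(\mathrm P_{\mu'})$ for every non-integer $\mu'\in(\mu,\mu+\vartheta)$.

Form $\cH_p$ with $G_\infty=ks^\beta$ and with $s$ in place of $y_n$. Let $l=\lfloor\mu'\rfloor$ and fix $\theta$ with $C_l\theta^{l+1}\le\frac12\theta^{\mu'}$, where $C_l$ is from \eqref{taylor}. Put $\rho_j=\theta^j\rho_0$ and $K=C_\mu\rho_0^{\mu-\mu'}$. Starting from $p_0=0$, we construct polynomials $p_j$ of degree at most $l$ with
\[
|\tilde v-\Phi-\cH_{p_j}|\le K\rho_j^{\mu'}\quad\text{in }\ol V\cap\cC_{\rho_j}.
\]
This inequality and $(\mathrm P_\mu)$ give $|\cH_{p_j}|\le2C_\mu\rho_j^\mu$ there. So in the frame of scale $\rho_j$, the function $\cH_{p_j}$ has $C^2$ norm $O(\rho_j^{\mu-2})$. By \eqref{change}, $\Phi+\cH_{p_j}$ satisfies the hypotheses of Lemma \ref{comp} with $\eps=K\rho_j^{\mu'-2}$ and $\delta=\rho_j^{\mu-2+\vartheta}$, uniformly in $j$ as $\rho_0\to0$. For small $\rho_0$, the argument of Lemma \ref{step} and \eqref{taylor} give $p_{j+1}$, with $|p_{j+1}-p_j|\le CK\rho_j^{\mu'}$ on $\{|y'|\le\rho_j\}$.

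The limit $p$ satisfies $|\tilde v-\Phi-\cH_p|\le C\rho^{\mu'}$ in $\ol V\cap\cC_\rho$. By $(\mathrm P_\mu)$ it has no terms of degree less than $\mu$. So $\Phi+\cH_p\in\mathcal A$, and by \eqref{change} its error has order $\mu+\vartheta$. Step 1 now gives $(\mathrm P_{\mu'})$.

\emph{Step 3.} Restricting to $s=0$, we see that $v|_{\p\Om^*}$ has uniform polynomial approximations of every order at every point near $y_0$. Hence it is smooth. For $y\in\p\Om^*$ near $y_0$, let $x(y)\in\F$ be the point with $Du(x(y))=y$. In the original coordinates, the component of $x(y)$ tangent to $\p\Om^*$ is the tangential gradient of $v$. The normal component solves $x\cdot y-v(y)=\frac12|x|^2$. The derivative of this equation in the normal direction $\nu^*$ is $(y-x)\cdot\nu^*$, which is non-zero by Proposition \ref{obl}. So $x(y)$ is smooth. In our frame $x'(y)=y'+o(|y'|)$, so $x(y)$ is an immersion, and $\F$ is smooth.
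\end{proof}

\subsection{Optimality of the exponent}
\begin{proof}[Proof of Theorem \ref{main1}, completed]
Let $n=2$, $\beta>0$, $\gamma=\beta/(\beta+2)$, and
\[
\Om^*=\{|y_1|+|y_2-2|<1\},\qquad\Om=-\Om^*,\qquad f=g_0=1,\qquad 0<m<\int g .
\]
The optimal plan is unique, hence symmetric about the vertical axis. Averaging $\varphi,\psi$ with their reflections, we may take $u$ even in $x_1$.

For every $y\in\ol{\Om^*}$, the top vertex of $\Om$ is the nearest point of $\ol\Om$, and the bottom vertex is the farthest. Since $0<m<|\Om|$, \eqref{ball} shows that $A$ is positive at the first and negative at the second. So $\F$ crosses the axis at a point $x_0$. By symmetry and Proposition \ref{obl}, $Du(x_0)$ is the bottom vertex of $\Om^*$.

Use the standard basis at $x_0$. In the frame of scale $\rho$ we have, in $\cC_1$,
\[
V=\{y_2>\eps|y_1|\},\qquad\Psi=k(y_2-\eps|y_1|)^\beta,\qquad\eps=c_1\rho^{\gamma},
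\]
for a constant $c_1>0$. By \eqref{exp}, $|\tilde v-\Phi_{P_*}|\le C\eps$. Put
\[
\Phi^\pm(y)=\Phi_{P_*}(y_1,y_2\mp\eps y_1),\qquad D^\pm=\{0<\pm y_1<1\}.
\]
By \eqref{model} and \eqref{Q}, over $D^\pm$ we have $\det D^2\Phi^\pm=\Psi$ in $V$, and $\cB[\Phi^\pm]=O(\rho+\eta\eps)=o(\eps)$ on $\p V$. By Lemma \ref{comp}, $(\tilde v-\Phi^\pm)/\eps$ subconverges as $\rho\to0$ to an even solution $w^\pm$ in $D^\pm\times(-1,1)$.

Suppose that $\F$ is $C^{2,\gamma'}$ near $x_0$ for some $\gamma'\in(\gamma,1)$. In the initial frame, $\tilde u=(\tilde Q-x_2)/\tau$ on the free boundary. By \eqref{onF}, it follows that $\tilde u=\frac12x_1^2+O(|x_1|^{2+\gamma'})$ and $x_2=O(x_1^2)$ there. For $y\in\p V$ near $0$, $\tilde v(y)$ is the maximum of $x\cdot y-\tilde u(x)$ over the free boundary near $0$. Hence $\tilde v=\frac12y_1^2+O(|y_1|^{2+\gamma'})$ on $\p V$.

Since $\Phi^\pm=\frac12y_1^2$ on the corresponding side of $V$, we get $w^\pm(\cdot,0)=0$. By \eqref{uc}, $w^\pm=0$. Therefore
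\[
\frac{\tilde v-\Phi_{P_*}}{\eps}\to-\frac{k}{1+\beta}\,|y_1|\,y_2^{1+\beta}\qquad\text{for }y\in\cC_1,\ y_1\neq0,\ y_2>0 .
\]
On compact subsets of $\cC_1\cap\{y_2>0\}$, the left hand side is bounded and solves an equation as in \eqref{interior} with bounded right hand side. It is thus bounded in $W^{2,p}$ for all finite $p$, and its limit is $C^1$ across $\{y_1=0\}$. This is a contradiction.
\end{proof}

\section{Proof of obliqueness}\label{S6}

We return to the orthonormal coordinates of \eqref{U}. The auxiliary function in Step 2 is modelled on those in \cite{CLW1,CLW}. We use it in an integral identity, so that no second order regularity up to the boundary is needed.

\begin{proof}[Proof of Proposition \ref{obl}]
Let $\cN$ be the cone of inner normals of $\Om^*$ at $0$. By Lemma \ref{C1}, $\cN\subset\{\nu^*_n\ge0\}$. Suppose that $e_n$ does not point into $\Om^*$. Then $\cN_0=\cN\cap e_n^\perp\ne\{0\}$.

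\emph{Step 1: a direction of monotonicity.} The cone $\cN_0$ contains no line. So the point of least norm in the convex hull of its unit vectors is non-zero, and we rotate this point to the direction $e_1$. Then $e_1\in\cN_0$ and $e_1\cdot\nu^*>0$ on $\cN_0\setminus\{0\}$. For large $K$, the vector $\xi=e_1+Ke_n$ satisfies $\xi\cdot\nu^*>0$ on $\cN\setminus\{0\}$. The same holds for the unit inner normals at boundary points near $0$. Hence the signed distance $d$ does not decrease along $\xi$ near $0$.

Take a blow-up as in Lemma \ref{blow}. Put $l_h=|T_h^{-1}e_1|^{-1}$, and pass to a subsequence such that $e=\lim l_hT_h^{-1}e_1$ exists. Then $a\cdot e=0$. As $\Om^*\subset\{y_1>0\}$, we have $e\cdot y\ge0$ in $V_0$. So $u_0$ does not decrease along $e$, and
\begin{equation}\label{zero}
u_0(-se)=0\quad\text{for }s\ge0 .
\end{equation}
By strict convexity $-e\notin\ol{U_0}$. This means that $Q_0(e)=\lim l_h^2/(2rH_h)>0$, and in particular $H_h/l_h\to0$.

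The derivative of $|T_hx|^2/(2rH_h)$ along $l_hT_h^{-1}e_1$ equals $l_h\,x\cdot T_h^\top e_1/(rH_h)$. Therefore
\begin{equation}\label{xi}
\p_eQ_0(x)=2Q_0(e)\,\xi_0\cdot x,\qquad\xi_0:=\lim\frac{T_h^\top e_1}{l_h}=\lim\frac{T_h^\top\xi}{l_h},\qquad\xi_0\cdot e=1 .
\end{equation}
By the second expression for $\xi_0$, the density $G_0$ does not decrease along $\xi_0$.

\emph{Step 2: an integral inequality.} On $\ol{U_0}$ put $p=\xi_0\cdot x$, $q=e\cdot Du_0\ge0$, and
\[
w=\eps p-(1-np)q-v_0(Du_0).
\]
Fix $\rho$ with $n|p|\le\frac12$ in $B_\rho$. By strict convexity, $v_0(Du_0)=x\cdot Du_0-u_0>0$ on $\ol{U_0}\cap\p B_\rho$. So we can fix $\eps>0$ such that $w<0$ on this set. We claim that
\begin{equation}\label{claim}
w\le0\quad\text{in }U_0\cap B_\rho .
\end{equation}

Let $\phi=w^+$ in $\ol{U_0}\cap B_\rho$, extended by zero to $\ol{U_0}$, and let $\hat\phi=\phi\circ(Du_0)^{-1}$. Both functions are continuous and compactly supported. They belong to $W^{1,1}(U_0)$ and $W^{1,1}(V_0)$ respectively, because a Lipschitz convex function on a bounded convex domain has integrable Hessian. Note that $\phi>0$ only where $p>0$. We have
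\[
Dw=(\eps+nq)\xi_0-D^2u_0\,Z,\qquad Z=(1-np)e+x,\qquad\operatorname{div}Z=0 .
\]
Changing variables by $y=Du_0(x)$ in the first term, we obtain
\begin{equation}\label{energy}
0\le\int_{U_0}Dw\cdot(D^2u_0)^{-1}D\phi=\int_{V_0}(\eps+n\,e\cdot y)\,G_0\,\p_{\xi_0}\hat\phi\,dy-\int_{U_0}Z\cdot D\phi\,dx .
\end{equation}

Each line in the direction $\xi_0$ which meets $V_0$ does so in a half-line. Along it the weight $(\eps+n\,e\cdot y)G_0$ is positive, and its derivative is at least $nG_0$. Integrating by parts on these half-lines, we see that the first term on the right of \eqref{energy} is at most $-n\int\hat\phi\,G_0$.

The vector $DQ_0-a$ is an outer normal of $U_0$. By \eqref{xi}, on $\p U_0\cap\{\phi>0\}$,
\[
Z\cdot(DQ_0-a)=2(1-np)Q_0(e)\,p+Q_0(x)\ge0 .
\]
So $\int_{U_0}Z\cdot D\phi\ge0$ by the divergence theorem. Now \eqref{energy} gives $\int\hat\phi\,G_0\le0$, which proves \eqref{claim}.

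\emph{Step 3: the contradiction.} For small $s\ne0$, the point $x_s=se+(Q_0(e)+1)s^2a$ lies in $U_0$. Let $s\downarrow0$. Since $Du_0(0)=0$, the Lipschitz constant of $u_0$ in $B_{3s}$ is $o(1)$. So \eqref{zero} gives $u_0(x_{-s})=o(s^2)$. By \eqref{growth}, $u_0(-\frac12x_{-s})=o(s^2)$, and hence $u_0(se)=o(s^2)$. Consequently
\[
q(x_s)\le s^{-1}u_0(x_s+se)=o(s),\qquad v_0(Du_0(x_s))\le x_s\cdot Du_0(x_s)=o(s).
\]
As $p(x_s)=s+O(s^2)$, we find $w(x_s)=\eps s+o(s)>0$. This contradicts \eqref{claim}.
\end{proof}

\end{document}
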